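\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{problem}{Problem}

\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Gallai colorings and monochromatic reachability in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For an edge-colored digraph $D$ let $\rho(D)$ be the size of a smallest set from which every vertex can be reached by a monochromatic directed path. We prove that for oriented graphs $\rho(D)$ is bounded by a function of the independence number $\alpha(D)$ and of the number of colors that occur on $3$-colored triangles, however many colors are used elsewhere. This is a common generalization of the Erd\H os--Sands--Sauer--Woodrow conjecture, proved by Bousquet, Lochet and Thomass\'e, and of the theorem of Gy\'arf\'as, Simonyi and T\'oth on domination in multipartite digraphs without cyclic triangles. We also prove that $\rho(D)=O(k^22^k\alpha(D))$ if at most $k$ colors meet at each vertex. This is the linear bound predicted by the general Sands--Sauer--Woodrow conjecture, and it is sharp up to a factor polynomial in $k$.
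\end{abstract}

\section{Introduction}

Call a triangle of an edge-colored graph {\em rainbow} if its edges have three different colors. Colorings without rainbow triangles are named after Gallai \cite{GA}, and in many respects they behave like $2$-colorings, whatever the number of colors. Gy\'arf\'as and S\'ark\"ozy \cite{GYS} started to study them on non-complete graphs. Gy\'arf\'as, Simonyi and T\'oth \cite{GST} then proved that the number of monochromatic components needed to cover a Gallai-colored graph is bounded in terms of its independence number. They deduced this from a domination theorem for multipartite digraphs without cyclic triangles, and they raised the question whether the bounds in such theorems can be linear.

In a colored digraph one asks instead for a small set that reaches every vertex along monochromatic directed paths. Sands, Sauer and Woodrow \cite{SSW} showed that with two colors there is always an independent set of this kind. Shen \cite{Shen} proved that in a Gallai-colored tournament one vertex is enough. For arbitrary $k$-colorings of tournaments, the existence of a bound depending only on $k$ was a question of Erd\H os and of Sands, Sauer and Woodrow. It was answered after 35 years by Bousquet, Lochet and Thomass\'e \cite{BLT}.

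So there are two apparently unrelated reasons for a small set to exist: having few colors, and having no rainbow triangles. We show that these are the two extreme cases of one theorem, in which only the colors on rainbow triangles are counted. When there are few colors, we also determine the dependence on the independence number: it is linear.

The results are stated in Subsection~\ref{reach} and applied to multipartite digraphs in Subsection~\ref{multi}. Section~\ref{proofs} gives the proofs. Section~\ref{concl} discusses how far the bounds and the hypotheses can be improved.

\subsection{Reaching every vertex by monochromatic paths}\label{reach}

Our digraphs are finite and loopless. Parallel and opposite edges are allowed, except in an {\em oriented graph}, which has at most one edge between any two vertices. Adjacency, triangles and the independence number $\alpha(D)$ refer to the underlying undirected graph. In an edge-colored digraph $D$ a set $X$ {\em reaches} a vertex $v$ if $v\in X$ or some monochromatic directed path leads from $X$ to $v$. A {\em reaching set} reaches every vertex, and $\rho(D)$ is the minimum size of a reaching set. Our first main result is the following.

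\begin{theorem}\label{main}
There is a function $g(k,\alpha)$ with the following property. If $D$ is an edge-colored oriented graph with $\alpha(D)\le\alpha$, and altogether at most $k$ colors occur on rainbow triangles of $D$, then $\rho(D)\le g(k,\alpha)$.
\end{theorem}

The proof gives $g(k,1)=O(k^42^k)$, and $\log g(k,\alpha)=O(\alpha(k+\log 2\alpha))$ in general. When only $k$ colors are used, the existence of $g$ is the theorem of \cite{BLT}. The case $k=0$ says that every Gallai-colored oriented graph has a reaching set whose size is bounded in terms of $\alpha$. This extends Shen's theorem beyond tournaments, and it contains the main theorem of \cite{GST}, see Corollary~\ref{classes}.

The general conjecture of Sands, Sauer and Woodrow, in the form given in \cite{BLT}, asks whether every $k$-colored digraph has a reaching set that is the union of $f(k)$ independent sets. Such a set has at most $f(k)\alpha(D)$ vertices. Our second main result establishes this bound on the size. It holds for {\em local $k$-colorings}, in which any number of colors may be used, but the edges incident with any one vertex have at most $k$ colors. For $k\ge1$ let
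$$m(k)=\left\lceil 2^{k+3}(k+2)\ln\left(2^{k+3}(k+2)\right)\right\rceil=O(k^22^k).$$

\begin{theorem}\label{linear}
If $D$ is a locally $k$-colored digraph, then $\rho(D)\le 2m(k)\alpha(D)$.
\end{theorem}

For $k$-colored tournaments the bound in \cite{BLT} is $O(k^{k+2}\log 2k)$. Colinot and Newman \cite{CN} obtained $O(k^22^k)$, which Theorem~\ref{linear} extends to every independence number. It is remarked in \cite{BLT} that the argument there works whenever $\alpha$ is bounded. Combined with the bound $2\alpha$ on the fractional domination number \cite{HLNT}, it yields order $\alpha\log\alpha$ for fixed $k$. We know of no earlier linear bound for any $k\ge3$. An example of Beaudou, Devroye and Hahn \cite{BDH}, recalled in Section~\ref{concl}, shows that Theorem~\ref{linear} is sharp for all $k$ and $\alpha$ up to a factor $O(k^{5/2})$.

Theorem~\ref{linear} follows from an approximate version of the conjecture. For a nonnegative weight function $w$ on the vertices, let $\alpha_w(D)$ be the largest weight of an independent set.

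\begin{theorem}\label{half}
Let $D$ be a locally $k$-colored digraph with nonnegative vertex weights $w$. There are $m(k)$ independent sets such that the set $U$ of vertices not reached by their union satisfies $\alpha_w(D[U])\le\alpha_w(D)/2$.
\end{theorem}

Thus $O_k(\log(1/\varepsilon))$ independent sets reach everything except a part with independence number at most $\varepsilon\alpha(D)$. We do not prove the conjecture itself: our reaching set is the union of $O_k(\log 2\alpha)$ independent sets. We do obtain it on average, in the following sense.

\begin{cor}\label{average}
Every locally $k$-colored digraph has a random reaching set $X$ and a random independent set $I$ such that $\PP(v\in X)\le 2m(k)\,\PP(v\in I)$ for every vertex $v$.
\end{cor}

The proofs build on several earlier ideas. Using transitivity after a random choice comes from \cite{BLT}, and the fixed point in Lemma~\ref{fixed} is the device of \cite[Appendix B]{CN}. Sorting vertices by whether a color is light on the incoming or on the outgoing side goes back to P\'alv\"olgyi and Gy\'arf\'as \cite{PG}. The exchange of maximum independent sets in Lemmas~\ref{mono} and~\ref{labels} is adapted from \cite{GST}. What is new for Theorem~\ref{linear} is to take the fixed point among large independent sets and to aim only at halving the independence number. What is new for Theorem~\ref{main} is a reduction of an arbitrary number of colors to what is essentially a local $(k+3)$-coloring.

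\subsection{Application to multipartite digraphs}\label{multi}

Let the vertices of a digraph $D$ be partitioned into independent classes. Following \cite{GST}, let $\beta(D)$ be the largest size of an independent set that has at most one vertex in each class. A family of classes {\em dominates} $D$ if every vertex outside their union receives an edge from their union. Part (i) below is the main theorem of \cite{GST}. Part (ii) gives a linear bound for unions of few transitive digraphs, whether or not they contain cyclic triangles.

\begin{cor}\label{classes}
Let $D$ be a multipartite digraph with $\beta(D)=\beta$.
\begin{itemize}
\item[(i)] If $D$ is an oriented graph without cyclic triangles, then it is dominated by at most $g(0,\beta)$ classes.
\item[(ii)] If $D$ is the union of $k$ transitive digraphs, then it is dominated by at most $2m(k+1)\beta$ classes.
\end{itemize}
\end{cor}

\begin{proof}
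Form $D'$ by placing a tournament on every class. Then $\alpha(D')=\beta$.

For (i), color every edge of $D'$ by the class of its tail. A triangle meeting at most two classes gets at most two colors. A triangle meeting three classes is not cyclic, so two of its edges have the same tail. Thus there is no rainbow triangle. In a monochromatic path all vertices, except possibly the last, lie in one class. Hence the classes that meet a reaching set of $D'$ dominate $D$, and Theorem~\ref{main} applies.

For (ii), color every edge of $D$ by one of the $k$ transitive digraphs containing it, and give the added edges a further color. A monochromatic path either stays in one class or can be replaced by a single edge of $D$. Again the classes that meet a reaching set dominate $D$, and Theorem~\ref{linear} applies.
\end{proof}

\section{Proofs}\label{proofs}

For a vertex $v$ and a color $i$, let $\In_i(v)$ consist of $v$ and the vertices from which a directed path of color $i$ leads to $v$. Let $\Out_i(v)$ consist of $v$ and the vertices to which such a path leads from $v$. A set that meets $\In_i(v)$ reaches every vertex of $\Out_i(v)$.

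Let $I$ be a random set of vertices and $0<\delta<1$. We call a set $F$ {\em light} if $\PP(I\cap F\ne\emptyset)\le\delta$. Both main theorems use the next two lemmas.

\begin{lemma}\label{fixed}
Let $\Omega$ be a nonempty family of vertex sets of an edge-colored digraph, and let $m\ge\delta^{-1}\ln\delta^{-1}$. Suppose that $h:\Omega^m\to\Omega$ is a map such that $I_1\cup\dots\cup I_m$ never reaches a vertex of $h(I_1,\dots,I_m)$. Then there is a random member $I$ of $\Omega$ with the following properties.
\begin{itemize}
\item[(i)] If $I_1,\dots,I_m$ are independent copies of $I$, then $h(I_1,\dots,I_m)$ has the same distribution as $I$.
\item[(ii)] For every vertex $v$ and color $i$, at least one of $\In_i(v)$ and $\Out_i(v)$ is light.
\end{itemize}
\end{lemma}

\begin{proof}
Send a probability distribution $\nu$ on $\Omega$ to the distribution of $h(I_1,\dots,I_m)$, where the $I_j$ are sampled independently from $\nu$. This is a continuous map of a simplex into itself, so Brouwer's theorem gives (i).

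Suppose that $\In_i(v)$ is not light. The set $h(I_1,\dots,I_m)$ can meet $\Out_i(v)$ only if every $I_j$ misses $\In_i(v)$. This has probability at most $(1-\delta)^m\le e^{-\delta m}\le\delta$. By (i), the set $\Out_i(v)$ is light.
\end{proof}

\begin{lemma}\label{sparse}
Let $I$ be a random independent set in an edge-colored digraph $D$ with nonnegative vertex weights $w$. Suppose that each vertex $v$ has a nonempty set $P(v)$ of at most $p$ colors such that
\begin{itemize}
\item[(a)] for every $i\in P(v)$, at least one of $\In_i(v)$ and $\Out_i(v)$ is light;
\item[(b)] with probability at most $2\delta$, the set $I$ contains a vertex joined to $v$ by an edge whose color is not in $P(v)$.
\end{itemize}
Then $\EE\,w(I)\le 2^{p+2}(p+2)\,\delta\,\alpha_w(D)$.
\end{lemma}

\begin{proof}
Mark each color {\em in} or {\em out} by an independent fair coin. Given a marking, let $S_i(v)$ be $\In_i(v)$ if $i$ is marked in, and $\Out_i(v)$ if $i$ is marked out. Let $W$ be the set of vertices $v$ for which $S_i(v)$ is light for all $i\in P(v)$. By (a), each vertex belongs to $W$ with probability at least $2^{-p}$. So we can fix a marking for which
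$$\EE\,w(I\cap W)\ge 2^{-p}\,\EE\,w(I).$$

For $v\in W$ let $F(v)$ be the union of the sets $S_i(v)$, $i\in P(v)$, and of the set of vertices joined to $v$ in a color outside $P(v)$. Then $v\in F(v)$, and $I$ meets $F(v)$ with probability at most $\eta=(p+2)\delta$.

If $u,v\in W$ and $(u,v)$ is an edge, then $u\in F(v)$ or $v\in F(u)$. This is clear if the color $i$ of the edge is missing from $P(u)$ or from $P(v)$. Otherwise $u\in S_i(v)$ when $i$ is marked in, and $v\in S_i(u)$ when $i$ is marked out.

Take $\ell=\lceil 1/(2\eta)\rceil$ independent copies $I_1,\dots,I_\ell$ of $I$. Let $J_j$ be the set of those $v\in I_j\cap W$ for which $F(v)$ is disjoint from all the other $\ell-1$ copies. By the previous paragraph, and since $v\in F(v)$, the sets $J_j$ are pairwise disjoint and their union is independent. Given that a vertex of $W$ lies in $I_j$, it lies in $J_j$ with probability at least $1-(\ell-1)\eta\ge1/2$. Therefore
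$$\alpha_w(D)\ge\sum_{j=1}^{\ell}\EE\,w(J_j)\ge\frac{\ell}{2}\,\EE\,w(I\cap W)\ge\frac{\EE\,w(I)}{2^{p+2}\eta}.\qedhere$$
\end{proof}

\subsection{Few colors at each vertex}

\begin{proof}[Proof of Theorem~\ref{half}.]
Let $\delta^{-1}=2^{k+3}(k+2)$ and $m=m(k)$. Let $\Omega$ be the family of independent sets of weight larger than $\alpha_w(D)/2$. If the theorem fails for $D$, then $\Omega$ is nonempty, and for any $I_1,\dots,I_m\in\Omega$ we can choose $h(I_1,\dots,I_m)\in\Omega$ among the vertices that are not reached by $I_1\cup\dots\cup I_m$. Let $I$ be the random member of $\Omega$ given by Lemma~\ref{fixed}.

Let $P(v)$ be the set of colors incident with $v$, or any single color if $v$ is isolated. Condition (a) of Lemma~\ref{sparse} holds by Lemma~\ref{fixed}(ii), and the event in (b) never occurs. With $p=k$ we get $\EE\,w(I)\le\alpha_w(D)/2$. This is impossible, since every member of $\Omega$ has larger weight.
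\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}.]
We prove that for all positive weights $w$ there is a reaching set $X$ with
\begin{equation}\label{weighted}
w(X)\le 2m(k)\alpha_w(D).
\end{equation}
Put $U_0=V(D)$. While $U_j$ is nonempty, apply Theorem~\ref{half} to $D[U_j]$. Let $X_j$ be the union of the $m(k)$ independent sets obtained, and let $U_{j+1}$ be the set of vertices that $X_j$ does not reach in $D[U_j]$. Then $\alpha_w(D[U_j])\le 2^{-j}\alpha_w(D)$, so the process stops. The union $X$ of the $X_j$ is a reaching set, and $w(X_j)\le m(k)2^{-j}\alpha_w(D)$. Summing gives \eqref{weighted}. The theorem is the case $w\equiv1$, where there are at most $1+\log_2\alpha(D)$ rounds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{average}.]
By continuity, a reaching set satisfying \eqref{weighted} exists for all nonnegative $w$. Consider the vectors $2m(k)\mathbf 1_I-\mathbf 1_X$, where $I$ is independent and $X$ is a reaching set. If their convex hull missed the nonnegative orthant, some nonnegative $w$ would have negative inner product with all of them, contrary to \eqref{weighted}. A nonnegative convex combination of these vectors is the required distribution.
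\end{proof}

\subsection{Arbitrarily many colors}

We prove Theorem~\ref{main} by induction on $\alpha$, starting from $g(k,0)=0$. Throughout this subsection $\alpha\ge1$ and $D$ is an edge-colored oriented graph with $\alpha(D)\le\alpha$. We fix a set $\Sigma$ of at most $k$ colors that contains all colors occurring on rainbow triangles. So {\em a triangle that has an edge with a color outside $\Sigma$ has two edges of the same color.}

For $U\subseteq V(D)$ let $\rho(U)$ be the minimum size of a subset of $V(D)$ that reaches every vertex of $U$ in $D$. This function is monotone and subadditive, and we use both facts without further mention. Put
$$g=g(k,\alpha-1),\qquad t=\alpha+g+1,\qquad \delta^{-1}=2^{k+6}(k+5)\alpha,\qquad M=\lceil\delta^{-1}\ln\delta^{-1}\rceil.$$
An independent set of $\alpha$ vertices will be called {\em full}. Every vertex outside a full set has a neighbor in it. The induction hypothesis, applied to induced subdigraphs, is used only in the following form.

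\begin{obs}\label{ind}
Every set $U$ with $\rho(U)>g$ contains a full set. In particular, if $U$ is the set of vertices different from and nonadjacent to a given vertex, then $\rho(U)\le g$.
\end{obs}

The next three lemmas describe three color patterns that force $\rho$ to be small.

\begin{lemma}\label{mono}
Let $L$ and $H$ be disjoint sets of vertices. Suppose that for each $a\in L$ all edges between $a$ and $H$ have the same color, which may depend on $a$. Then $\rho(L)\le t$ or $\rho(H)\le t$.
\end{lemma}

\begin{proof}
Suppose that $\rho(H)>t$. For a full set $I\subseteq H$ let $L(I)$ be the set of vertices of $L$ that receive an edge from $I$. Choose $I$ with $|L(I)|$ as large as possible. It is enough to show that $L(I)=L$, since then $\rho(L)\le\alpha\le t$.

Assume that $a\in L\setminus L(I)$. The vertices of $H$ not reached by $I\cup\{a\}$ form a set with $\rho>t-\alpha-1=g$, so this set contains a full set $J$. Let $b\in L(I)\cup\{a\}$, and let $y$ be a neighbor of $b$ in $J$. We claim that their edge is not directed towards $y$. For $b=a$ this holds because $a$ does not reach $y$. For $b\in L(I)$ it holds because otherwise there would be a directed path from $I$ through $b$ to $y$, whose two edges have the same color. Thus $L(J)\supseteq L(I)\cup\{a\}$, contradicting the choice of $I$.
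\end{proof}

\begin{lemma}\label{labels}
Let a set $H$ be partitioned into classes $A_i$, indexed by distinct colors $i\notin\Sigma$, so that for $i\ne j$ every edge between $A_i$ and $A_j$ has color $i$ or $j$. If $s\ge t$ and $\rho(A_i)\le s$ for all $i$, then $\rho(H)\le24\alpha s$.
\end{lemma}

\begin{proof}
Define an auxiliary digraph $O$ on $H$. It contains the edges of $D$ that join different classes, each of them redirected away from the class whose color it has. A cyclic triangle of $O$ would be a rainbow triangle with colors outside $\Sigma$, so there is none. Write $O_+(\cdot)$ and $O_-(\cdot)$ for out- and inneighborhoods in $O$. The function $\rho$ still refers to $D$.

First we show that every $x\in H$ satisfies $\rho(O_+(x))\le3s$ or $\rho(O_-(x))\le3s$. Suppose that both values exceed $3s$. List the classes in any order. Let $Z$ be the union of the shortest initial segment for which one of $\rho(O_+(x)\cap Z)$ and $\rho(O_-(x)\cap Z)$ exceeds $s$. Both of these are at most $2s$, so both $\rho(O_+(x)\setminus Z)$ and $\rho(O_-(x)\setminus Z)$ exceed $s$. Hence there are sets $L\subseteq O_-(x)$ and $H'\subseteq O_+(x)$, one inside $Z$ and the other outside it, with $\rho(L)>s$ and $\rho(H')>s$. An edge between $a\in L$ and $y\in H'$ joins different classes, so it belongs to $O$. There it is directed from $a$ to $y$, since otherwise $a,x,y$ would form a cyclic triangle. So it has the color of the class of $a$. This contradicts Lemma~\ref{mono}.

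Let $H_+=\{x\in H:\rho(O_+(x))\le3s\}$. We prove that $\rho(H_+)\le12\alpha s$. The argument uses only that $O$ has no cyclic triangle. Applied to the reverse of $O$, it therefore gives the same bound for $H\setminus H_+$, which proves the lemma.

We may assume that $H_+\ne\emptyset$. Choose $K\subseteq H_+$ with $1\le|K|\le2\alpha$ so that the set $(K\cup O_+(K))\cap H_+$ is as large as possible. Let $R$ consist of those vertices of $H_+$ that send an edge of $O$ to every vertex of $K$. For every other vertex $v\in H_+$ there is an $x\in K$ such that $v$ is in the class of $x$, or is nonadjacent to $x$, or lies in $O_+(x)$. Thus
$$\rho(H_+\setminus R)\le2\alpha(s+g+3s)\le10\alpha s,$$
and it is enough to show that $\rho(R)\le\alpha s+g$.

If this fails, then $R$ contains a full set $I$, and also a full set $J$ that avoids all classes meeting $I$. Let $x\in K$ and $z\in O_+(x)$. One of $I$ and $J$ misses the class of $z$. This set contains a neighbor $u$ of $z$, and the edge between $u$ and $z$ belongs to $O$. As $(u,x)$ and $(x,z)$ are edges of $O$, it is directed from $u$ to $z$. So $O_+(I\cup J)$ contains $O_+(K)$, and it contains $K$ by the definition of $R$. Moreover, $I$ is disjoint from $K\cup O_+(K)$. Hence $I\cup J$ contradicts the choice of $K$.
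\end{proof}

\begin{lemma}\label{palette}
Let $P\supseteq\Sigma$ be a set of at most $k+2$ colors and let $H\subseteq V(D)$. For $x\in H$ let $B(x)$ be the set of vertices of $H$, including $x$, that are not joined to $x$ by an edge with a color in $P$. If $\rho(B(x))\le q$ for all $x\in H$, then $\rho(H)\le M(q+1)$.
\end{lemma}

\begin{proof}
Suppose that $\rho(H)>M(q+1)$. For any $x_1,\dots,x_M\in H$ we can then choose a vertex $h(x_1,\dots,x_M)\in H$ that is not reached by $\{x_1,\dots,x_M\}$ and lies in none of the sets $B(x_j)$. This vertex is joined to every $x_j$ in a color from $P$. Apply Lemma~\ref{fixed} to $D[H]$, with $\Omega$ the family of singletons. We get a random vertex of $H$, whose distribution we denote by $\nu$.

Fix $z\in H$. For a color $i\notin P$ let $C_i$ be the set of vertices of $H$ joined to $z$ in color $i$. Choose a color $\psi(z)\notin P$, possibly an unused one, with $\nu(C_{\psi(z)})$ as large as possible. Let $r$ be the total measure of the other sets $C_i$. We claim that $r\le2\delta$.

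Distribute the sets $C_i$ into two groups, one at a time, always adding the next set to a group of smallest current measure. Let $G_1$ and $G_2$ be the unions of the two groups. Their measures differ by at most $\nu(C_{\psi(z)})$ and add up to $r+\nu(C_{\psi(z)})$, so both are at least $r/2$. If some $x_j$ lies in $G_2$, then $y=h(x_1,\dots,x_M)$ is not in $G_1$. Indeed, otherwise the triangle on $z,x_j,y$ would have one color from $P$ and two different colors outside $P\supseteq\Sigma$. Hence Lemma~\ref{fixed}(i) gives
$$r/2\le\nu(G_1)\le(1-\nu(G_2))^M\le(1-r/2)^M.$$
If $r/2>\delta$, the last expression is at most $\delta$, a contradiction. This proves the claim.

Now Lemma~\ref{sparse} applies to $D[H]$ with unit weights, $P(z)=P\cup\{\psi(z)\}$ and $p=k+3$. Condition (a) holds by Lemma~\ref{fixed}(ii), and (b) holds by the claim. Since our random independent set has exactly one vertex, we obtain $1\le2^{k+5}(k+5)\delta\alpha=1/2$, which is absurd.
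\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.]
Let $A_i(x)$ be the set of vertices joined to $x$ by an edge of color $i$, in either direction. Put
$$s=2Mt,\qquad s'=(k+25\alpha)s.$$

We first show that for each vertex $x$ at most one color $i$ has $\rho(A_i(x))>s$. Suppose that two colors $i$ and $j$ do, and let $P=\Sigma\cup\{i,j\}$. Every edge between $A_i(x)$ and $A_j(x)$ forms a triangle with $x$, so its color is in $P$. Take any $u\in A_i(x)$. Let $L$ be the set of neighbors of $u$ in $A_j(x)$, and let $H_u$ be the set of vertices of $A_i(x)$ joined to $u$ in a color outside $P$.

If $a\in L$ and $y\in H_u$ are adjacent, then the edges $au$ and $ay$ have colors in $P$, while $uy$ does not. This triangle cannot be rainbow, so $ay$ has the color of $au$. Thus Lemma~\ref{mono} applies to $L$ and $H_u$. By Observation~\ref{ind} we have $\rho(L)>s-g\ge t$, and hence $\rho(H_u)\le t$. Adding $u$ and its nonneighbors to $H_u$, we see that the hypothesis of Lemma~\ref{palette} holds for $H=A_i(x)$ with $q=2t-1\ge t+g+1$. That lemma gives $\rho(A_i(x))\le2Mt=s$, a contradiction.

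So for each $x$ we can choose a color $\varphi(x)$ such that $\rho(A_i(x))\le s$ for all $i\ne\varphi(x)$. The sets $A_i(x)$ with $i\notin\Sigma\cup\{\varphi(x)\}$ satisfy the hypothesis of Lemma~\ref{labels}, because every edge between two of them forms a triangle with $x$. Counting also $x$, its nonneighbors and the colors of $\Sigma$, we get
\begin{equation}\label{almost}
\rho\bigl(V(D)\setminus A_{\varphi(x)}(x)\bigr)\le 1+g+ks+24\alpha s\le s'.
\end{equation}

Now partition $V(D)$ into the sets $F_i=\varphi^{-1}(i)$. In a nonempty $F_i$ choose a vertex $x$ with $|\In_i(x)|$ smallest. If $y\in F_i$ sends an edge of color $i$ to $x$, then $\In_i(y)\subseteq\In_i(x)$. By the choice of $x$ equality holds, so $x$ reaches $y$. Thus $x$ reaches all of $F_i\cap A_i(x)$, and \eqref{almost} gives $\rho(F_i)\le s'+1$.

Suppose that $\rho(D)>2s'$. Let $x\in F_i$ and $x'\in F_j$ be adjacent, where $i\ne j$ and $i,j\notin\Sigma$. By \eqref{almost}, the sets $A_i(x)$ and $A_j(x')$ have a common vertex. The triangle so obtained is not rainbow, so the edge $xx'$ has color $i$ or $j$. Therefore Lemma~\ref{labels} applies to the sets $F_i$ with $i\notin\Sigma$. Together with the at most $k$ remaining sets this yields
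$$\rho(D)\le(k+24\alpha)(s'+1)\le(k+25\alpha)s'.$$
The last bound also holds if $\rho(D)\le2s'$. So we may take
$$g(k,\alpha)=2M(k+25\alpha)^2\bigl(g(k,\alpha-1)+\alpha+1\bigr),$$
which completes the induction. The estimates stated after Theorem~\ref{main} follow from this recurrence and the definition of $M$.
\end{proof}

\section{On the bounds and the hypotheses}\label{concl}

The exponential dependence on $k$ cannot be avoided in either of the two main theorems. The following construction is due, for $\alpha=1$, to Beaudou, Devroye and Hahn \cite{BDH}. We include it for completeness.

\begin{prop}\label{lower}
For all $k,\alpha\ge1$ there is a $k$-colored oriented graph $D$ with $\alpha(D)=\alpha$ and
$$\rho(D)\ge\binom{k-1}{\lfloor(k-1)/2\rfloor}\,\alpha.$$
\end{prop}

\begin{proof}
By taking disjoint copies it is enough to treat $\alpha=1$. Let $N$ be the binomial coefficient above. For each $\lfloor(k-1)/2\rfloor$-element subset $S$ of $\{1,\dots,k-1\}$ take a transitive tournament $T_S$ of color $k$ on $n$ vertices. Orient the pairs between different $T_S$ independently and uniformly at random, and give an edge from $T_S$ to $T_{S'}$ a color in $S\setminus S'$. Apart from color $k$, the edges leaving a vertex of $T_S$ have colors in $S$ and the edges entering it have colors outside $S$. So a vertex reaches only itself and its outneighbors.

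A set of at most $N-1$ vertices misses some $T_S$, and it reaches all of this $T_S$ with probability at most $(1-2^{1-N})^n$. The number of such sets is polynomial in $n$. Hence for large $n$ some orientation has no reaching set with fewer than $N$ vertices.
\end{proof}

The hypotheses cannot be weakened in the most obvious ways. Take a tournament with large domination number, for instance a random one, and color every edge by its tail. Monochromatic paths have just one edge, so $\rho$ is large. The edges leaving any vertex have a single color. Thus in Theorem~\ref{linear} it is not enough to count the colors on outgoing edges, and coloring by heads shows the same for incoming edges. In the same example every rainbow triangle is cyclic, and no four vertices span six different colors. So Theorem~\ref{main} becomes false if only the transitive rainbow triangles are taken into account, or if rainbow triangles are replaced by rainbow copies of $K_4$.

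One possibility remains, which is to look only at cyclic triangles. Sands, Sauer and Woodrow \cite{SSW} asked whether $\rho=1$ in every $3$-colored tournament without a rainbow cyclic triangle. With four colors a single vertex is not always enough \cite{GR}. Theorem~\ref{main} suggests that a bounded set might still be.

\begin{problem}
Let $D$ be an oriented graph, colored with any number of colors so that no cyclic triangle is rainbow. Is $\rho(D)$ bounded by a function of $\alpha(D)$?
\end{problem}

\end{document}
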